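\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\allowdisplaybreaks

\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wishart Moments and Thom Polynomials]
{Wishart Moments, Thom Polynomials,\\[5pt] and Log-Concavity in the $1/N$ Expansion}
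\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a real, complex or $\beta$-Wishart matrix. We show that $\E(\Tr(W^n))$ is, up to an explicit factor, the equivariant class of the variety of pairs of plane curves meeting with multiplicity at least $n$. Equivalently, it is a value of the Thom polynomial of the singularity $A_{n-1}$. The dimensions of the matrix are the weights of the target, and the Dyson index comes from the weights of the source.

We deduce that the whole $1/N$ expansion is given by a dually Lorentzian polynomial. In particular, at every order the coefficients of the powers of $-2/\beta$ have one sign and are log-concave. We also prove these inequalities for products of Wishart matrices, for the Hermite and Jacobi ensembles, and for the Weingarten function of a long cycle.
\end{abstract}

\maketitle

\section{introduction and statement of main results}

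In 1956 R.~Thom \cite{th} found that the locus where a generic map has a given singularity is represented by a universal polynomial in characteristic classes. In 1986 J.~Harer and D.~Zagier \cite{hz} used the $1/N$ expansion of a single Gaussian trace to find the Euler characteristic of the moduli space of curves. In 2006 I.~Dumitriu and A.~Edelman \cite{de} showed that, for the Hermite and Laguerre ensembles with Dyson index $\beta$, every term of the expansion of a trace is a palindromic polynomial in $-2/\beta$.

We show that the moments of a Wishart matrix are Thom polynomials, and that the palindromes of Dumitriu and Edelman are sequences of intersection numbers. As such they satisfy the inequalities which come from the Hodge index theorem.

Let $G$ be an $N\times M$ Gaussian matrix, $X_N = GG^*/N$, and $c = M/N$. The limit of $\E(\tr(X_N^n))$ is a Narayana polynomial in $c$. The coefficient of $1/N$ is called the \textit{infinitesimal moment}. For real $G$, Mingo and Vazquez-Becerra \cite{mv} expressed it by means of symmetric non-crossing annular permutations, and found that the coefficient of $c^k$ in it is
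\begin{equation}\label{eq:mv}
\frac12\Big(\binom{2n}{2k} - \binom{n}{k}^2\Big).
\end{equation}
Our subject is the rest of the expansion. Throughout we put $\alpha = 2/\beta$, so $\alpha = 2$ for real matrices and $\alpha = 1$ for complex ones. For the $\beta$-Laguerre ensemble one may write
\begin{equation}\label{eq:expansion}
\E(\tr(X_N^n)) = \sum_{g=0}^{n-1} \Big(\frac{-1}{N}\Big)^{g}\, \sum_{k=1}^{n-g} c^k \sum_{i=0}^g a_i(n,k,g)\, (-\alpha)^i .
\end{equation}
We call the terms with $g \geq 2$ the \textit{higher infinitesimal moments}. The number (\ref{eq:mv}) is $a_0(n,k,1) = a_1(n,k,1)$. Further values are in Figure \ref{fig:table}.

\begin{figure}
\begin{center}{\small
\begin{tabular}{cc|c|c|c|c|c}
$n$ & $k$ & $g=0$ & $g=1$ & $g=2$ & $g=3$ & $g=4$\\ \hline
3 & 1 & 1 & 3, 3 & 2, 3, 2 & & \\
4 & 1 & 1 & 6, 6 & 11, 17, 11 & 6, 11, 11, 6 & \\
4 & 2 & 6 & 17, 17 & 11, 17, 11 & & \\
5 & 1 & 1 & 10, 10 & 35, 55, 35 & 50, 95, 95, 50 & 24, 50, 60, 50, 24\\
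5 & 2 & 10 & 55, 55 & 95, 150, 95 & 50, 95, 95, 50 &
\end{tabular}}
\end{center}
\caption{\small\label{fig:table}Some of the sequences $a_0,\dots,a_g$ of equation (\ref{eq:expansion}).}
\end{figure}

It costs nothing to allow several factors. Let $G_1,\dots,G_{r-1}$ be independent Gaussian matrices, $G_k$ of size $N_k\times N_{k+1}$, and let $W = (G_1\cdots G_{r-1})(G_1\cdots G_{r-1})^*$. On the geometric side consider the $r$-tuples of plane curves through the origin which meet there with multiplicity at least $n$:
\[
\Sigma_n = \{ (f_1,\dots,f_r) \mid \dim \bC[[x,y]]/(f_1,\dots,f_r) \geq n\}.
\]
The condition involves only the Taylor coefficients of order less than $n$. Give the monomial $x^jy^i$ in $f_k$ the weight $u_k + js + it$. Then $\Sigma_n$ has an equivariant class, or multidegree, $T_n(s,t,u_1,\dots,u_r)$. Our first result, Theorem \ref{thm:main_identity}, is that
\begin{equation}\label{eq:main_identity}
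\E(\Tr(W^n)) = N_1\cdots N_r\; T_n(\alpha,-1,N_1,\dots,N_r).
\end{equation}
When $r = 2$ this holds for every $\beta>0$. The duality between $\beta$ and $4/\beta$ becomes the interchange of $x$ and $y$.

The general member of $\Sigma_n$ is a map with the Morin singularity $A_{n-1}$. Hence $T_n$ is the Thom polynomial of $A_{n-1}$, and (\ref{eq:main_identity}) evaluates it at the Chern classes given by
\begin{equation}\label{eq:chern}
1 + c_1z + c_2z^2+\cdots = \frac{(1+N_1z)\cdots(1+N_rz)}{(1+z)(1-\alpha z)}.
\end{equation}
For example, when $r=2$ the fold, the cusp and the swallowtail have the classical Thom polynomials
\[
c_1,\qquad c_1^2+c_2,\qquad c_1^3+3c_1c_2+2c_3 .
\]
Multiplied by $MN$, these are the expected traces of the second, third and fourth powers of $GG^*$.

Our main result, Theorem \ref{thm:lorentzian}, is that $T_n$ is \textit{dually Lorentzian}. The definition is recalled in Section \ref{sec:notation}. It includes the inequalities
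\begin{equation}\label{eq:root_directions}
p_e^2 \geq p_{e+\delta_i-\delta_j}\; p_{e-\delta_i+\delta_j}
\end{equation}
for the coefficients $p_e$, where $\delta_i$ and $\delta_j$ are any two standard basis vectors. In particular, for all $n$, $k$ and $g$ the sequence in (\ref{eq:expansion}) satisfies
\begin{equation}\label{eq:log_concave}
a_i>0,\qquad a_i = a_{g-i},\qquad a_i^2\geq a_{i-1}a_{i+1}.
\end{equation}
So the sequence is unimodal, and $\sum_i a_is^it^{g-i}$ is the character of a representation of $GL_2$. The other cases of (\ref{eq:root_directions}) compare different powers of $c$ and different orders in $1/N$. Theorems \ref{thm:hermite} and \ref{thm:jacobi} give the corresponding results for the Hermite and Jacobi ensembles and for the Weingarten function of a long cycle.

Let us compare this with what was known. The coefficients were tabulated by Witte and Forrester \cite{wf} and by Forrester, Rahman, and Witte \cite{frw}. Cassia, Posch, and Zabzine \cite{cpz} expanded such polynomials in Schur polynomials of two variables and obtained integer coefficients; unimodality says that the Schur coefficients are non-negative. Chapuy and Do\l\k{e}ga \cite{cd} proved positivity in the variable $b = \alpha-1$ by counting non-orientable maps. This neither implies (\ref{eq:log_concave}) nor follows from it, as one sees from $1+\alpha+\alpha^2$ and $1-3\alpha+\alpha^2$.

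The tools we use all come from elsewhere. Moments were written as sums over partitions in \cite{de} and \cite{mr}. The relation between Jack polynomials and Hilbert schemes is due to Nakajima and Vasserot; see Li, Qin, and Wang \cite{lqw}, and Mozgovoy \cite{moz} for recent work relating Hilbert schemes to the $b$-conjecture. The description of the punctual Hilbert scheme in Lemma \ref{lemma:punctual} is Haiman's \cite{ha}. The idea of computing Thom polynomials on punctual Hilbert schemes is found in B\'erczi and Szenes \cite{bs} and in Feh\'er and Rim\'anyi \cite{fr}. The passage from irreducibility to log-concavity follows Br\"and\'en and Huh \cite{bh}, Aluffi \cite{al}, and Cid-Ruiz, Li, and Matherne \cite{clm}. To our knowledge the identity (\ref{eq:main_identity}) and the resulting inequalities for random matrices are new.

Our results concern a single trace. We do not prove the inequalities for cumulants of several traces, or for a general deterministic covariance. Nor do we prove that the zeros of the polynomials in the Hermite case lie on the unit circle, as they do in the tables of \cite{wf}.

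\subsection*{Outline of the Paper}
Section \ref{sec:notation} fixes the ensembles and lists the results we quote. In Section \ref{sec:expansion} we write a moment as a sum over partitions, and in Section \ref{sec:curves} we identify this sum with the class of $\Sigma_n$. The inequalities are proved in Section \ref{sec:inequalities}. In Section \ref{sec:hermite} we carry them over to the Hermite ensemble by letting the order of the moment tend to infinity. Two short sections, \S\ref{sec:jacobi} and \S\ref{sec:zeros}, treat the Jacobi ensemble, the Weingarten function, and the zeros of orthogonal polynomials.

\section{notation and preliminaries}\label{sec:notation}

In this section we define our ensembles and state what we need about Jack polynomials, equivariant classes, and Lorentzian polynomials.

\begin{definition}\label{def:ensembles}
A \textit{Gaussian matrix} has independent centred Gaussian entries with $\E(|g_{ij}|^2)=1$, either real ($\alpha = 2$) or complex and circular ($\alpha=1$). The matrix $W$ is as in the introduction.

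For $\alpha>0$ and real $M,M'>N-1$, the \textit{Laguerre}, \textit{Hermite} and \textit{Jacobi} ensembles have densities proportional to $\prod_{i<j}|x_i-x_j|^{2/\alpha}\prod_{i=1}^N\phi(x_i)$, where $\phi(x)$ is respectively
\[
x^{\frac{M-N+1}{\alpha}-1}e^{-x/\alpha},\qquad e^{-x^2/(2\alpha)},\qquad x^{\frac{M-N+1}{\alpha}-1}(1-x)^{\frac{M'-N+1}{\alpha}-1}
\]
on $(0,\infty)$, $\bR$ and $(0,1)$. For $\alpha = 1,2$ and integer $M \geq N$, the Laguerre ensemble is the law of the eigenvalues of $GG^*$. For other $\alpha$ we take $r=2$ and $(N_1,N_2) = (N,M)$, and read $\Tr(W^n)$ as $\sum_i x_i^n$ in the Laguerre ensemble.
\end{definition}

The boxes of a partition $\lambda$ are the pairs $(i,j)$ with $i\geq0$ and $0\leq j<\lambda_{i+1}$. The arm and leg of a box are denoted $a$ and $l$. A product $\prod'$ runs over the boxes other than $(0,0)$. Let
\[
[u]_\lambda = \prod (u+\alpha j-i),\qquad \theta_\lambda = {\prod}'(\alpha j-i),
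\]
\[
j_\lambda = \prod(\alpha a+l+1)(\alpha a+l+\alpha).
\]
We write $p_\mu$ for the power sums, $h_m$ for the complete homogeneous symmetric polynomials, and $J_\lambda$ for the Jack polynomials in integral form. For a matrix $A$, $J_\lambda(A)$ is evaluated at the eigenvalues of $A$. We shall use the following facts.

\begin{enumerate}[$(a)$]
\item In the inner product for which the $p_\mu$ are orthogonal and $\langle p_\mu,p_\mu\rangle = z_\mu\alpha^{\ell(\mu)}$, the $J_\lambda$ are an orthogonal basis and $\langle J_\lambda,J_\lambda\rangle = j_\lambda$. The homomorphism which sends every $p_k$ to $u$ sends $J_\lambda$ to $[u]_\lambda$. See \cite[\S VI.10]{mac}.

\item $\E(J_\lambda)$ is $[M]_\lambda[N]_\lambda$ in the Laguerre ensemble. In the Jacobi ensemble it is $[M]_\lambda[N]_\lambda/[M+M']_\lambda$ if $\lambda$ has at most $N$ parts, and $0$ otherwise. See \cite{kad} and \cite[Ch.~12]{fo}.

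\item If $G$ is an $N\times M$ Gaussian matrix and $A$ is a positive semidefinite $M\times M$ matrix over the same field, then $\E(J_\lambda(GAG^*)) = [N]_\lambda J_\lambda(A)$. This is $(b)$ combined with the averaging property of zonal polynomials; see \cite{ja}.
\end{enumerate}

Let the torus $(\bC^*)^p$ act linearly on a vector space $U$. We write its weights as linear forms in $z_1,\dots,z_p$. An invariant subvariety $C\subseteq U$ of codimension $d$ has an \textit{equivariant class} $[C]\in\bZ[z_1,\dots,z_p]$, homogeneous of degree $d$. If $C$ is a linear subspace, $[C]$ is the product of the weights of $U/C$. For equivariant Chern classes and localization we refer to \cite{af}. The top Chern class of a bundle is denoted by $e$.

A homogeneous polynomial with non-negative coefficients is \textit{Lorentzian} if its support is M-convex and each of its iterated partial derivatives of degree two has at most one positive eigenvalue. An M-convex set is the set of all lattice points of an integral generalized permutohedron. We count $0$ as Lorentzian. From \cite[\S\S 2 and 4]{bh} we take the following.

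\begin{enumerate}[$(a)$]\setcounter{enumi}{3}
\item The Lorentzian property is preserved by partial derivatives, by setting a variable to $0$, and by limits of polynomials of a fixed degree.

\item If $\sum_e q_e w^e/e!$ is Lorentzian then $q_e^2\geq q_{e+\delta_i-\delta_j}\,q_{e-\delta_i+\delta_j}$.

\item If $Y$ is an irreducible projective variety and $\eta_0,\dots,\eta_p$ are nef divisor classes, then $\int_Y(\sum_i w_i\eta_i)^{\dim Y}$ is Lorentzian.
\end{enumerate}

\begin{definition}
Let $P = \sum_e p_ez^e$ be homogeneous of degree $d$. For $D\geq d$ let
\[
P^{\vee}_D(w) = \sum_e p_e\prod_{i}\frac{w_i^{D-e_i}}{(D-e_i)!}.
\]
Following Ross, S\"uss, and Wannerer \cite{rsw}, we call $P$ \textit{dually Lorentzian} if $P_D^\vee$ is Lorentzian for all $D\geq d$.
\end{definition}

\begin{remark}\label{remark:closure}
A dually Lorentzian polynomial satisfies (\ref{eq:root_directions}), by $(e)$. Its support contains every lattice point of the convex hull of the support. By $(d)$, the property passes to limits of a fixed degree.

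It also passes from $P$ to the coefficient $Q$ of $z_p^k$ in $P$. Indeed, for $D \geq d$ we get $Q_D^\vee$ from $P_D^\vee$ by differentiating $D-k$ times in $w_p$ and then setting $w_p=0$. For $D>\deg Q$ we have $Q_{D-1}^\vee = \partial_1\cdots\partial_{p-1}Q_D^\vee$, which covers the smaller values of $D$.
\end{remark}

\section{Expansion of a moment over partitions}\label{sec:expansion}

In this section we express $\E(\Tr(W^n))$ by a rational function which is homogeneous in $r+2$ variables. We include an extra index $m$, which will be needed in Section \ref{sec:jacobi}.

\begin{lemma}\label{lemma:power_sum}
$\displaystyle p_n = n\alpha\sum_{\lambda\vdash n}\frac{\theta_\lambda}{j_\lambda}J_\lambda$.
\end{lemma}

\begin{proof}
The homomorphism in $(a)$ sends $p_\mu$ to $u^{\ell(\mu)}$. So the coefficient of $p_n$ in $J_\lambda$ is the coefficient of $u$ in $[u]_\lambda$, which is $\theta_\lambda$. Thus $\langle p_n,J_\lambda\rangle = n\alpha\theta_\lambda$, and the claim follows by orthogonality.
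\end{proof}

\begin{notation}\label{notation:T}
The weight of the box $(i,j)$ is $\chi = js+it$, and $h_m(\lambda)$ is $h_m$ evaluated at the weights of the boxes of $\lambda$. Let
\[
D_\lambda = \prod \big(lt-(a+1)s\big)\big(as-(l+1)t\big).
\]
For $n\geq1$ and $r,m\geq0$ let
\begin{equation}\label{eq:T}
T_{n,m}(s,t,u_1,\dots,u_r) = nst\sum_{\lambda\vdash n}\frac{\prod'(-\chi)}{D_\lambda}\; h_m(\lambda)\prod_{k=1}^r{\prod}'(u_k+\chi).
\end{equation}
This is homogeneous of degree $(r-1)(n-1)+m$. Transposing the partitions shows that it is symmetric in $s$ and $t$. From now on $T_n$ means $T_{n,0}$; we shall prove that this agrees with the introduction.
\end{notation}

At $(s,t) = (\alpha,-1)$ we have $D_\lambda = (-1)^nj_\lambda$ and $st\prod'(-\chi) = (-1)^n\alpha\theta_\lambda$. Hence
\begin{equation}\label{eq:specialization}
u_1\cdots u_r\,T_{n,m}(\alpha,-1,u_1,\dots,u_r) = n\alpha\sum_{\lambda\vdash n}\frac{\theta_\lambda}{j_\lambda}\,h_m(\lambda)\prod_{k=1}^r[u_k]_\lambda .
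\end{equation}

\begin{lemma}\label{lemma:moment}
$\E(\Tr(W^n)) = N_1\cdots N_r\,T_n(\alpha,-1,N_1,\dots,N_r)$.
\end{lemma}

\begin{proof}
We have $\E(J_\lambda(W)) = \prod_k[N_k]_\lambda$. For the Laguerre ensemble this is $(b)$. For a product, integrate over $G_1,\dots,G_{r-1}$ in turn using $(c)$, and finish with $J_\lambda(I_{N_r}) = [N_r]_\lambda$. Now apply Lemma \ref{lemma:power_sum} and (\ref{eq:specialization}).
\end{proof}

\begin{lemma}\label{lemma:special_values}
Let $r\geq1$.
\begin{enumerate}[$(i)$]
\item If $r=1$ then $T_n=1$.
\item $T_n(\alpha,-1,1,\dots,1) = \prod_{j=1}^{n-1}(1+j\alpha)^{r-1}$.
\item $T_n$ has degree at most $n-1$ in $u_r$, and the coefficient of $u_r^{n-1}$ is $T_n(s,t,u_1,\dots,u_{r-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the homomorphism in $(a)$ to Lemma \ref{lemma:power_sum}. By (\ref{eq:specialization}) we get $u\,T_n(\alpha,-1,u) = u$, and $(i)$ follows by homogeneity.

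We have $[1]_\lambda=0$ unless $\lambda=(n)$. So the left hand side of $(ii)$ is $K\,[1]_{(n)}^r$ with $K$ independent of $r$, and $(i)$ gives $K = 1/[1]_{(n)}$. Finally $(iii)$ can be read off from (\ref{eq:T}).
\end{proof}

\section{from partitions to plane curves}\label{sec:curves}

In this section we recognize (\ref{eq:T}) as a localization formula on a Hilbert scheme, and then push it forward to a space of Taylor coefficients. We assume $n\geq2$, since $T_1=1$ and $T_{1,m}=0$ for $m \geq 1$.

\begin{notation}
Let $\fm = (x,y)\subset\bC[x,y]$. We let $(\bC^*)^{r+2}$, with basic weights $s,t,u_1,\dots,u_r$, act so that $x^jy^i$ has weight $js+it$. The plane $\bC^2$ itself then has weights $-s$ and $-t$.

Let $H$ be the Hilbert scheme of ideals $I \subset \bC[x,y]$ of codimension $n$. It is smooth of dimension $2n$. Its fixed points are the monomial ideals $I_\lambda$, where $\bC[x,y]/I_\lambda$ has the basis $\{x^jy^i\mid (i,j)\in\lambda\}$. The product of the tangent weights at $I_\lambda$ is $D_\lambda$. See \cite{ha} and \cite[Ch.~5]{na}.

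Let $H_0\subset H$ be the reduced subvariety of ideals supported at the origin. It is projective, and by Brian\c{c}on's theorem \cite{br} it is \textit{irreducible} of dimension $n-1$.

Let $\tau_I(f)$ be the trace of multiplication by $f$ on $\bC[x,y]/I$, and let $\cB$ be the bundle of rank $n-1$ on $H$ with fibre $\ker\tau_I \subset \bC[x,y]/I$. Its weights at $I_\lambda$ are the $\chi$'s of the boxes other than $(0,0)$. Every $I\in H_0$ contains $\fm^n$, and for such $I$ the fibre is $\fm/I$. So on $H_0$ the bundle $\cB$ is a quotient of the trivial bundle with fibre
\[
V = \fm/\fm^n.
\]
We write $V\otimes u_k$ and $\cB\otimes u_k$ for the twists by the weight $u_k$, and $h_m(\cB)$ for $h_m$ evaluated at the Chern roots of $\cB$.
\end{notation}

\begin{lemma}\label{lemma:punctual}
There is a positive integer $\nu$, depending only on $n$, such that
\[
T_{n,m} = \nu\int_{H_0}h_m(\cB)\prod_{k=1}^r e(\cB\otimes u_k).
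\]
\end{lemma}

\begin{proof}
Let $F\subset H\times\bC^2$ be the universal subscheme. It is finite and flat of degree $n$ over $H$. On $F$ consider the invariant section of $\cB^*\oplus\bC^2$ whose value at $(I,q)$ is the pair consisting of evaluation at $q$ and the point $q$.

Since $f - \tau_I(f)/n$ lies in $\ker\tau_I$, the section vanishes exactly when $q=0$ and $\tau_I(f) = nf(0)$ for all $f$. Now $\tau_I(f)$ is the sum of the values of $f$ on the support of $I$, counted with multiplicity. So the zero set is $H_0\times\{0\}$. It is irreducible, and its codimension $n+1$ is the rank of the bundle. Hence the top Chern class of the bundle is $\nu[H_0\times\{0\}]$ for a positive integer $\nu$; see \cite[Prop.~14.1]{fu}. Pushing forward to $H$ gives
\[
\nu[H_0] = n\,st\,e(\cB^*).
\]
The right hand side restricts at $I_\lambda$ to $nst\prod'(-\chi)$. For any equivariant class $\gamma$ on $H$, localization gives $\int_{H_0}\gamma = \sum_\lambda \gamma|_{I_\lambda}[H_0]|_{I_\lambda}/D_\lambda$. Comparing with (\ref{eq:T}) proves the lemma.
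\end{proof}

Haiman \cite{ha} shows that $\nu=1$. This will also drop out of the proof of Theorem \ref{thm:main_identity}.

\begin{notation}\label{notation:incidence}
Let $q=n+m-2$ if $m\geq1$, and $q=0$ if $m=0$. Let
\[
U = \bigoplus_{k=1}^r(V\otimes u_k)\oplus V^{\oplus q}.
\]
Let $Z\subseteq H_0\times U$ consist of those $(I,f_1,\dots,f_r,g_1,\dots,g_q)$ such that each $f_k$ lies in $I/\fm^n$ and $g_1,\dots,g_q$ do not span $\fm/I$. Let $\Sigma_{n,m}$ be the image of $Z$ in $U$. It is closed because $H_0$ is projective. It is invariant under the torus, and it is a cone, that is, invariant under scalars.

An ideal of $\bC[[x,y]]$ has codimension at least $n$ exactly when it lies in an ideal of codimension $n$. Thus $\Sigma_{n,0}$ is the variety $\Sigma_n$ of the introduction.
\end{notation}

\begin{lemma}\label{lemma:push_forward}
$Z$ and $\Sigma_{n,m}$ are irreducible, and $T_{n,m} = \nu\,\kappa\,[\Sigma_{n,m}]$. Here $\kappa$ is the degree of $Z\to\Sigma_{n,m}$, taken to be $0$ if the map is not generically finite.
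\end{lemma}

\begin{proof}
Over $H_0$ we have a surjection of vector bundles
\[
H_0\times U\longrightarrow \bigoplus_{k=1}^r(\cB\otimes u_k)\oplus\cB^{\oplus q}.
\]
The variety $Z$ is the preimage of $0\times K$, where $K \subseteq \cB^{\oplus q}$ consists of the $q$-tuples which do not span. For $m\geq1$, $K$ is a locally trivial bundle whose fibre is the variety of $(n-1)\times q$ matrices of rank at most $n-2$. This fibre is irreducible of codimension $m$, and by the Thom--Porteous formula \cite[\S14.4]{fu} the class of $K$ is $h_m(\cB)$. The same is trivially true for $m=0$.

So $Z$ is irreducible, and its class in $H_0\times U$ is $h_m(\cB)\prod_ke(\cB\otimes u_k)$. Push this class forward to $U$ and use Lemma \ref{lemma:punctual}.
\end{proof}

\begin{theorem}\label{thm:main_identity}
For $r\geq1$ we have $T_n=[\Sigma_n]$. Consequently
\[
\E(\Tr(W^n)) = N_1\cdots N_r\,[\Sigma_n](\alpha,-1,N_1,\dots,N_r).
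\]
This holds for all $r \geq 2$ when $\alpha=1,2$, and for all $\alpha>0$ when $r=2$.
\end{theorem}

\begin{proof}
Let $m=0$, and consider the open subset of $Z$ where $f_1$ has a non-zero linear term. It is not empty, since it contains $I=(y,x^n)$ with $f=(y,0,\dots,0)$. On this set $(f_1)+\fm^n$ has codimension $n$ and is contained in $I$, so it equals $I$. Thus $Z\to\Sigma_n$ is generically injective and $\kappa=1$.

When $r=1$ we have $\Sigma_n=U$, so $[\Sigma_n]=1$. Lemma \ref{lemma:special_values} $(i)$ then gives $\nu=1$. As $\nu$ does not depend on $r$, we get $T_n=[\Sigma_n]$ for all $r\geq1$. The last claim is Lemma \ref{lemma:moment}.
\end{proof}

\begin{remark}
The theorem turns each term of (\ref{eq:expansion}) into a count of points. Over
\[
\bP^{i}\times\bP^{g-i}\times\bP^{n-g-k}\times\bP^{k-1}
\]
take two curves $f_1=0$ and $f_2=0$ through the origin. Let the coefficient of $x^py^{p'}$ be a general form of multidegree $(p,p',1,0)$ in $f_1$ and $(p,p',0,1)$ in $f_2$. These forms make up a general section of a globally generated bundle, so by Bertini's theorem the section is transverse to $\Sigma_n$. The curves therefore meet with multiplicity at least $n$ over exactly $a_i(n,k,g)$ points. For $g=1$ this is the number (\ref{eq:mv}) of annular permutations.
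\end{remark}

Let $r\geq2$. A germ $f:(\bC^2,0)\to(\bC^r,0)$ has the \textit{Morin singularity} $A_{n-1}$ if $\bC[[x,y]]/(f)\cong\bC[z]/(z^n)$. By the theorem of Thom and Damon (see \cite{bs,fr}), the class of the closure of this locus in the space of $n$-jets is a universal polynomial $\Tp_{A_{n-1}}(c_1,c_2,\dots)$, where
\[
\textstyle\sum_i c_iz^i = \prod_k(1+u_kz)\big/\big((1-sz)(1-tz)\big).
\]
The same polynomial serves for all maps whose target dimension exceeds the source dimension by $r-2$. Pragacz and Weber \cite{pw} proved that it is a non-negative integer combination of the Schur determinants $\det(c_{\mu_i+j-i})$.

\begin{corollary}\label{cor:thom}
With the $c_i$ given by $(\ref{eq:chern})$,
\[
\E(\Tr(W^n)) = N_1\cdots N_r\,\Tp_{A_{n-1}}(c_1,c_2,\dots).
\]
In particular $\E(\Tr(W^n))/(N_1\cdots N_r)$ is a sum of Schur determinants in the $c_i$, with non-negative integer coefficients that depend only on $n$ and $r$.
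\end{corollary}

\begin{proof}
The preimage of $\Sigma_n$ in the space of $n$-jets is irreducible and has class $[\Sigma_n]$. Within it, $A_{n-1}$ is given by two open conditions: $df(0)\neq0$, and $(f)+\fm^{n+1}$ has codimension at most $n$. Both hold for $(y,x^n,0,\dots,0)$. So the preimage is the closure of $A_{n-1}$.
\end{proof}

\section{the inequalities for the higher infinitesimal moments}\label{sec:inequalities}

We now use two properties of $\Sigma_{n,m}$: it is irreducible, and the weights of $U$ have non-negative coefficients. The next proposition is of a known kind (see \cite{al,clm}), and we include a proof of the form we need.

\begin{proposition}\label{prop:cone}
Suppose that every weight of a representation $U$ of $(\bC^*)^p$ is a non-negative combination of $z_1,\dots,z_p$. If $C\subseteq U$ is an irreducible closed invariant cone, then $[C]$ is dually Lorentzian.
\end{proposition}

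\begin{proof}
Write $[C] = P = \sum_ep_ez^e$, of degree $d$. We may assume $P\neq0$ and $d\geq1$. Fix $D\geq d$ and let $S=(\bP^D)^p$, with hyperplane classes $\eta_1,\dots,\eta_p$.

Let $\cU$ be the bundle on $S$ obtained from $U$ by replacing each line of weight $\sum_i k_iz_i$ by $\cO(k_1,\dots,k_p)$. Let $\cC\subseteq\cU$ be the associated bundle with fibre $C$. It is irreducible, and by the definition of the equivariant class its class is $P(\eta_1,\dots,\eta_p)$.

Let $\Gamma=H^0(S,\cU)$. By our assumption on the weights, evaluation $S\times\Gamma\to\cU$ is a surjection of vector bundles. So the preimage of $\cC$ in $S\times\Gamma$ is irreducible, and it also has class $P(\eta_1,\dots,\eta_p)$. Since $C$ is a cone we may form
\[
Y=\{(x,[\sigma])\in S\times\bP(\Gamma)\mid\sigma(x)\in\cC\}.
\]
Let $\eta_0$ be the hyperplane class of $\bP(\Gamma)$ and $R=\dim\bP(\Gamma)$. The Chow ring of $S\times(\Gamma\setminus\{0\})$ is that of $S\times\bP(\Gamma)$ modulo $\eta_0$. Hence
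\[
[Y]\equiv P(\eta_1,\dots,\eta_p)\pmod{\eta_0}.
\]
In particular $Y$ is not empty. It is an irreducible projective variety of dimension $pD+R-d$. Since $\eta_0^{R+1}=0$, we have
\[
p_e=\int_Y\eta_0^{R}\,\eta_1^{D-e_1}\cdots\eta_p^{D-e_p}.
\]
Since also $\eta_i^{D+1}=0$ for $i \geq 1$, it follows that
\[
P_D^\vee(w_1,\dots,w_p)=\frac{\partial^R}{\partial w_0^R}\;\frac{1}{(\dim Y)!}\int_Y(w_0\eta_0+\cdots+w_p\eta_p)^{\dim Y}.
\]
The classes $\eta_i$ are nef, so this is Lorentzian by $(f)$ and $(d)$.
\end{proof}

\begin{theorem}\label{thm:lorentzian}
For all $n\geq1$ and $r,m\geq0$, $T_{n,m}$ is a dually Lorentzian polynomial in $s,t,u_1,\dots,u_r$ with integer coefficients, symmetric in $s$ and $t$.

If $r\geq1$, a monomial of degree $(r-1)(n-1)$ occurs in $T_n$ if and only if its degree in each $u_k$ is at most $n-1$.
\end{theorem}

\begin{proof}
Let $n\geq2$. The weights of the space $U$ of Notation \ref{notation:incidence} have the form $u_k+js+it$ or $js+it$, with $i,j\geq0$. So the first claim follows from Lemma \ref{lemma:push_forward} and Proposition \ref{prop:cone}.

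The condition in the second claim is necessary by Lemma \ref{lemma:special_values} $(iii)$. It defines a polytope whose vertices are the exponents of
\[
s^{(r-1-|A|)(n-1)}\prod_{k\in A}u_k^{n-1},\qquad A\subsetneq\{1,\dots,r\},
\]
and of the same monomials with $t$ in place of $s$. By Lemma \ref{lemma:special_values} $(iii)$, and then the leading term of $(ii)$, such a monomial has coefficient $((n-1)!)^{r-1-|A|}$. So all the vertices are in the support, and by Remark \ref{remark:closure} so are all the lattice points.
\end{proof}

\begin{corollary}\label{cor:main}
The numbers $a_i(n,k,g)$ in $(\ref{eq:expansion})$ are integers which satisfy $(\ref{eq:log_concave})$. They are also log-concave in $k$ for fixed $n,g,i$, and in $g$ for fixed $n,k,i$. The polynomial $\sum_ia_is^it^{g-i}$ is a character of $GL_2$.
\end{corollary}

\begin{proof}
By Lemma \ref{lemma:moment} and homogeneity,
\[
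\E(\tr(X_N^n))=c\,T_n(\alpha/N,-1/N,1,c).
\]
So $a_i(n,k,g)$ is the coefficient of $s^it^{g-i}u_1^{n-g-k}u_2^{k-1}$ in $T_n$. By Theorem \ref{thm:lorentzian} it is a positive integer and is symmetric under $i \mapsto g-i$. The three log-concavity statements are (\ref{eq:root_directions}) for the pairs $(s,t)$, $(u_1,u_2)$ and $(t,u_1)$.

A positive, symmetric, log-concave sequence is non-decreasing up to its middle. Putting $a_{-1}=0$ we have
\[
\sum_{i=0}^ga_is^it^{g-i}=\sum_{0\leq i\leq g/2}(a_i-a_{i-1})\,(st)^ih_{g-2i}(s,t),
\]
and $(st)^ih_{g-2i}(s,t)$ is the character of $\det^i\otimes\,\mathrm{Sym}^{g-2i}$.
\end{proof}

Here are two consequences which involve only real and complex matrices.

\begin{corollary}
Let $\mathcal M_\bR$ and $\mathcal M_\bC$ be $\E(\Tr(W^n))/(N_1\cdots N_r)$ in the real and complex cases, regarded as polynomials of degree $d=(r-1)(n-1)$ in $N_1,\dots,N_r$.
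\begin{enumerate}[$(i)$]
\item In degree $d-2$, each coefficient of $\mathcal M_\bR$ is at least three times the corresponding coefficient of $\mathcal M_\bC$.
\item When written in the variables $N_k-n+1$ and homogenized, $\mathcal M_\bR$ and $\mathcal M_\bC$ are dually Lorentzian.
\end{enumerate}
\end{corollary}

\begin{proof}
A monomial of degree $d-2$ in the $u_k$ has coefficient $a_0(s^2+t^2)+a_1st$ in $T_n$, with $a_1\geq a_0$. The real value is $5a_0-2a_1$ and the complex value is $2a_0-a_1$. The first minus three times the second is $a_1-a_0$, which proves $(i)$.

For $(ii)$, restrict the torus by $s=\alpha z_0$, $t=-z_0$ and $u_k=z_k+(n-1)z_0$. The weights of $U$ become $z_k+(n-1-i+\alpha j)z_0$ with $i\leq n-1$, so Proposition \ref{prop:cone} applies to $\Sigma_n$.
\end{proof}

\section{The case of the Hermite ensemble}\label{sec:hermite}

One passes from the Laguerre to the Hermite ensemble by centring. Centring produces alternating sums of moments, and these need not preserve our inequalities. We get around this by inverting the sums and letting $n$ tend to infinity.

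Take $r=2$ and write $u$ and $v$ for $u_1$ and $u_2$. Let $A_0=u$ and $A_n=uv\,T_n$ for $n\geq1$. Let
\begin{equation}\label{eq:centring}
L_j=\sum_{n=0}^j\binom jn(-v)^{j-n}A_n,\quad\text{so that}\quad A_n=\sum_{j=0}^n\binom njv^{n-j}L_j.
\end{equation}
Then $L_j$ is homogeneous of degree $j+1$, has integer coefficients, and is divisible by $u$. Its value at $(\alpha,-1,N,M)$ is $\E(\sum_i(x_i-M)^j)$ in the Laguerre ensemble. We write $[v^k]$ for the coefficient of $v^k$, and put
\[
Q_m(s,t,u)=u^{-1}\,[v^m]L_{2m}.
\]
This is homogeneous of degree $m$ and symmetric in $s$ and $t$.

\begin{lemma}\label{lemma:centring}
$L_j$ has degree at most $j/2$ in $v$. In the Hermite ensemble, $\E(\sum_ix_i^{2m})=N\,Q_m(\alpha,-1,N)$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and $N$. In the Laguerre ensemble, the variables $y_i=(x_i-M)/\sqrt M$ have a density as in Definition \ref{def:ensembles}, with
\[
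\phi_M(y)=(1+y/\sqrt M)_+^{\frac{M-N+1}{\alpha}-1}e^{-y\sqrt M/\alpha}.
\]
For large $M$ this function is log-concave, and it converges locally uniformly to $e^{-y^2/(2\alpha)}$. Hence it is bounded by a fixed multiple of $e^{-|y|}$ for large $M$. By dominated convergence, $M^{-j/2}L_j(\alpha,-1,N,M)$ tends to $\E(\sum_ix_i^j)$ in the Hermite ensemble.

So for $k>j/2$ the homogeneous polynomial $[v^k]L_j$ vanishes at $(\alpha,-1,N)$ for all $\alpha>0$ and all integers $N\geq1$. It is therefore $0$. The limit for $j=2m$ now gives the second claim.
\end{proof}

\begin{theorem}\label{thm:hermite}
$Q_m$ is dually Lorentzian, and every monomial of degree $m$ occurs in it. Hence in the Hermite ensemble
\[
\E\Big(\sum_ix_i^{2m}\Big)=\sum_{g=0}^m(-1)^gN^{m+1-g}\sum_{i=0}^g a_i(m,g)(-\alpha)^i,
\]
with integers $a_i(m,g)$ which satisfy $(\ref{eq:log_concave})$ and are also log-concave in $g$.
\end{theorem}

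\begin{proof}
Let $n>2m$, and take the coefficient of $v^{n-m}$ in the second formula of (\ref{eq:centring}). By Lemma \ref{lemma:centring}, $[v^{j-m}]L_j=0$ when $j>2m$. Thus
\[
u\,[v^{n-m-1}]T_n=\sum_{j=m}^{2m}\binom nj[v^{j-m}]L_j .
\]
As $n\to\infty$ the term $j=2m$ dominates, so
\[
Q_m=\lim_{n\to\infty}\binom n{2m}^{-1}[v^{n-m-1}]T_n .
\]
By Theorem \ref{thm:lorentzian} and Remark \ref{remark:closure}, each polynomial on the right is dually Lorentzian of degree $m$, and so is the limit.

The coefficient of $u^m$ is a Catalan number, by the semi-circle law. Taking $N=1$ gives $Q_m(\alpha,-1,1)=(2m-1)!!\,\alpha^m$. So $s^m$ has coefficient $(2m-1)!!$, and by symmetry so does $t^m$. By Remark \ref{remark:closure} the support is the whole triangle. Finally, $a_i(m,g)$ is the coefficient of $s^it^{g-i}u^{m-g}$.
\end{proof}

For example, when $m=4$ the sequences for $g=2,3,4$ are
\[
(234,398,234),\qquad(260,565,565,260),\qquad(105,260,331,260,105).
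\]

\section{the Jacobi ensemble and the Weingarten function}\label{sec:jacobi}

Let $\Wg_n(N)$ be the unitary Weingarten function at an $n$-cycle when $\alpha=1$, and the orthogonal Weingarten function at the coset type $(n)$ when $\alpha=2$. In our notation the character formulas of \cite{cs} and \cite{cm} read
\begin{equation}\label{eq:weingarten}
\Wg_n(N)=n\alpha\sum_{\lambda\vdash n}\frac{\theta_\lambda}{j_\lambda\,[N]_\lambda}\qquad(N\geq n).
\end{equation}

\begin{theorem}\label{thm:jacobi}
In the Jacobi ensemble with $L=M+M'>n\max\{1,\alpha\}$,
\[
\E\Big(\sum_ix_i^n\Big)=MN\sum_{m\geq0}\frac{(-1)^m}{L^{n+m}}\,T_{n,m}(\alpha,-1,N,M).
\]
For $N>2n$,
\[
\Wg_n(N)=\sum_{m\geq n-1}\frac{(-1)^m}{N^{n+m}}\,T_{n,m}(\alpha,-1).
\]
In both expansions the polynomials $T_{n,m}$, with $r=2$ and $r=0$ respectively, are dually Lorentzian.
\end{theorem}

\begin{proof}
For $L>n\max\{1,\alpha\}$ we have the convergent series
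\[
\frac{1}{[L]_\lambda}=\sum_{m\geq0}(-1)^mL^{-n-m}h_m(\lambda).
\]
For the first formula, insert this into Lemma \ref{lemma:power_sum} and $(b)$, and use (\ref{eq:specialization}). For the second, insert it into (\ref{eq:weingarten}) with $L=N$. When $r=0$ and $m<n-1$, the polynomial $T_{n,m}$ has negative degree and so is $0$. The last claim is Theorem \ref{thm:lorentzian}.
\end{proof}

\begin{remark}
It is pointed out in \cite{mv} that the infinitesimal moments at $c=1$ are the subleading Weingarten coefficients computed by F\'eray \cite{fe}. By Lemma \ref{lemma:punctual} the two expansions come, at every order, from the same bundle on the same variety. The Wishart moments integrate the Chern classes of $\cB$ over $H_0$, and the Weingarten function integrates its Segre classes.
\end{remark}

\section{Zeros of Laguerre and Hermite Polynomials}\label{sec:zeros}

As $\alpha\to0$, the Laguerre and Hermite ensembles concentrate at the minima of their energies. By the theorem of Stieltjes \cite[\S6.7]{sz}, these minima are the zeros of the Laguerre polynomial $L_N^{(M-N)}$ and of the Hermite polynomial of degree $N$ for the weight $e^{-x^2/2}$. So the $n^{th}$ power sum of the Laguerre zeros is $MN\,T_n(0,-1,N,M)$, and the $2m^{th}$ power sum of the Hermite zeros is
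\[
N\,Q_m(0,-1,N)=\sum_{g=0}^m(-1)^g\,a_0(m,g)\,N^{m+1-g}.
\]
By Theorem \ref{thm:hermite} the coefficients of this polynomial alternate in sign, and their absolute values are log-concave. For $m=4$ they are $14,93,234,260,105$. Corollary \ref{cor:main} gives the same conclusion for the Laguerre zeros, separately for each power of $c$.

By symmetry, the infinitesimal term in each of our expansions is a multiple of $s+t$, which is the first Chern class of the cotangent space of the plane. Its value is $1$ for real matrices, $0$ for complex matrices, and $-1$ for the zeros. This recovers the relation discussed at the end of \cite{mv}: the infinitesimal law of the zeros is the negative of that of the real ensemble.

\end{document}
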